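\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{The Lifetime of a Random Field Glass in Real Space-Time:\\ Replicas, Soft Spots and Flames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Random First Order Transition theory likens escape from a glassy state to the reversal of a magnet in a random field, and obtains the Vogel-Fulcher law from a scaling argument for the mismatch energy. We determine the lifetime of this magnet exactly, to leading exponential order in the limit of large mismatch energy. The result holds in every dimension $d\ge2$, for any law of independent driving forces with finite exponential moments, and assumes nothing about droplet shapes. In three dimensions the typical barrier remains proportional to $S_c^{-2}$. Nevertheless, as the configurational entropy $S_c$ becomes small, the lifetime obeys the Vogel-Fulcher law with an explicit coefficient, because relaxation spreads from rare soft regions. We also find the exact lower tail of the barrier distribution, which is not Gaussian.
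\end{abstract}

\section{Introduction}

Three centuries ago Fahrenheit sealed water in glass bulbs, left it out in the frost, and found it still liquid. Gibbs later explained such survival by the work needed to form a nucleus of the new phase. Measuring that work proved difficult, since a single mote can set off a whole sample, and Turnbull had to divide his liquids into fine droplets to keep the motes apart. A large metastable body lasts only as long as its weakest place allows.

In the Random First Order Transition (RFOT) theory, reviewed by Wolynes \cite{W22}, each aperiodic structure of a supercooled liquid is such a metastable body. Rearranging $N$ units gains $TS_cN$, where $S_c$ is the configurational entropy per unit, and costs a mismatch energy $\gamma N^{2/3}$. The resulting barrier varies as $S_c^{-2}$. Since the gain fluctuates from place to place, the problem resembles that of a random field magnet, and Stevenson, Walczak, Hall and Wolynes have constructed the corresponding mapping \cite{SWHW}. Kirkpatrick, Thirumalai and Wolynes \cite{KTW}, adapting an argument of Villain \cite{Villain}, proposed that the randomness lowers the mismatch energy to $\gamma N^{1/2}$. This gives a barrier varying as $S_c^{-1}$, and hence the Vogel-Fulcher law. That step has remained a scaling argument. Replica instantons give a finite surface tension instead \cite{Franz,DSW}, and the three-dimensional magnet is known to stay ordered in weak random fields \cite{BK,DZ}. The barrier exponents are still debated \cite{PC}.

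An aperiodic structure, however, carries its own motes. Karpov and Oxtoby developed an optimal fluctuation method for nucleation in disordered media \cite{KO}. Huse and Fisher saw that random fields can neutralize the surface energy of a droplet of radius $\ell$ at a cost in log-probability of order only $\ell^{d-2}$ \cite{HF}. M\"uller and Silva computed the field configurations most likely to trigger athermal avalanches \cite{MS}. Sear related random nucleation barriers to the random energy model \cite{Sear}, and Yao and Jack found in simulations that the lowest barrier of the random field magnet falls as the sample grows \cite{YJ}. The idea that rare regions control nucleation comes from these works.

Exact lifetimes are known for pure magnets. Schonmann found the dependence on the field \cite{Sch}, and with Shlosman the sharp constant in the plane \cite{SS}. Dehghanpour and Schonmann \cite{DS}, and then Cerf and Manzo \cite{CM}, solved the low temperature limit. For diluted magnets, Bodineau, Graham and Wouts proved an upper bound showing that rare regions act as catalysts \cite{BGW}. We know of no published matching upper and lower bounds on the lifetime exponent with random fields on the infinite lattice.

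Here we obtain such bounds in the thin wall limit, where the mismatch energy per bond is large compared with $k_BT$ and with the driving force. Starting from the single-site dynamics, we derive one closed formula that contains classical nucleation and the Vogel-Fulcher law as limiting cases. The mapping from liquid to magnet is taken as given. Results 1 and 2 below, which concern the magnet, are proved.

\section{The Aperiodic Crystal as a Magnet and Its Lifetime}

Let $A\subset\mathbb Z^d$, $d\ge2$, be the set of sites that have rearranged. In units of $k_BT$ its free energy is
\begin{equation}
H(A)=K|\partial A|-\phi(A),\qquad \phi(A)=\sum_{x\in A}\phi_x ,
\end{equation}
where $|\partial A|$ counts the bonds with exactly one end in $A$. The driving forces $\phi_x$ are independent and identically distributed, with mean $s>0$ and variance $\Delta>0$. For a liquid, $s=S_c/k_B$ and $\Delta=\Delta C_p/k_B$, with $\Delta C_p$ the configurational heat capacity per unit. Writing $\langle\cdot\rangle$ for the average over these fields, we assume that
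\begin{equation}
\psi(\theta)=\ln\langle e^{\theta\phi_x}\rangle
\end{equation}
is finite for all real $\theta$. When the law of $\phi_x$ is tilted by $e^{\theta\phi_x}$, its mean becomes $s(\theta)=\psi'(\theta)$. This function is strictly increasing, and $s(0)=s$.

The system starts from $A_0=\emptyset$ and follows the heat bath dynamics. Each site has a Poisson clock of unit rate, and when the clock rings the site is redrawn from its conditional Boltzmann distribution. This dynamics is monotone. If two copies share their clocks and random numbers, inclusion of one configuration in the other persists. Lowering fields or holding sites empty can only make $A_t$ smaller, while holding sites occupied can only make it larger. By the dynamics \emph{confined} to a region we mean that all sites outside it are held empty.

The lattice isoperimetric inequality states that $|\partial A|\ge P(|A|)$, where $P(N)=2dN^{(d-1)/d}$. With a uniform driving force $u$, the classical profile $KP(N)-uN$ peaks at $N^\ddag(u)=(2(d-1)K/u)^d$. Its height there is $K^db(u)$, with
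\begin{equation}
b(u)=\frac{2^d(d-1)^{d-1}}{u^{d-1}} .
\end{equation}
Everything will be expressed through the integral of this classical barrier over the tilt:
\begin{equation}\label{lambda}
S(m)=\int_0^m b(s(\theta))\,d\theta,\qquad
\lambda=\max_{0\le m\le1}\frac{S(m)}{d+m}.
\end{equation}
In the following statements $K\to\infty$, with $d$ and the law of $\phi_x$ fixed.

\medskip\noindent\textbf{Result 1 (lifetime).} \emph{Let $t=\exp(\alpha K^d)$ with $\alpha>0$. The probability that $0\in A_t$, taken over both the fields and the dynamics, tends to $0$ if $\alpha<\lambda$ and to $1$ if $\alpha>\lambda$.}

\medskip
The lifetime $\tau$ thus satisfies $\ln\tau\sim\lambda K^d$. To describe the heterogeneity behind this law, take a cell $Q=\{1,\dots,L\}^d$ with $L=\lceil4dK/s\rceil$. Define its barrier $B$ as the minimum, over all sequences of single-site moves within $Q$ leading from $\emptyset$ to $Q$, of the highest value of $H$ encountered.

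\medskip\noindent\textbf{Result 2 (barriers).} \emph{$B/K^d\to b(s)$ in probability. For every $m>0$,}
\begin{equation}\label{tail}
K^{-d}\ln\Prob\big[B\le K^db(s(m))\big]\longrightarrow-I(m),\qquad I(m)=S(m)-m\,b(s(m)).
\end{equation}

Sections \ref{rep} and \ref{isl} show that barriers and lifetimes cannot be smaller than stated. Sections \ref{soft} and \ref{flame} construct the events that attain these values.

One counting estimate will take care of all droplet shapes. A subset $W$ of a box $\Lambda$ is determined by its boundary bonds, so
\begin{equation}\label{count}
\sum_{W\subset\Lambda}e^{-a|\partial W|}\le(1+e^{-a})^{2d|\Lambda|}.
\end{equation}
The right side tends to $1$ whenever $|\Lambda|$ is bounded by a power of $K$ and $a$ grows as a positive power of $K$. We set aside a small part $\kappa=\sqrt K$ of the coupling for this purpose, and write $K'=K-\kappa$.

\section{Nested Replicas and the Rarity of Low Barriers}\label{rep}

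A region offers a low barrier only if it favors droplets of many sizes at once. We therefore test it with several replicas, each aimed at a different size. For a box $\Lambda$ whose volume is bounded by a power of $K$, let
\begin{equation}
Y_\Lambda(u)=\sum_{W\subset\Lambda}\exp\big(\phi(W)-u|W|-\kappa|\partial W|\big)\ \ge1 .
\end{equation}
This measures how much the fields in $\Lambda$ can outdo a uniform driving force $u$. Indeed, for any family $\mathcal F$ of subsets of $\Lambda$,
\begin{equation}\label{family}
\sum_{W\in\mathcal F}e^{-H(W)}\le Y_\Lambda(u)\,\exp\Big(-\min_{W\in\mathcal F}\big(K'|\partial W|-u|W|\big)\Big).
\end{equation}

Fix $m>0$ and an integer $n\ge m$. Put $w=m/n$ and $u_i=s(iw)$ for $i=1,\dots,n$. We claim that, for large $K$,
\begin{equation}\label{replica}
\Big\langle\prod_{i=1}^nY_\Lambda(u_i)^w\Big\rangle\le2 .
\end{equation}
Since $w\le1$, the $w$th power of each sum is at most the sum of the $w$th powers. This is the usual first step of the fractional moment method \cite{DGLT}. It leaves a sum over sets $W_1,\dots,W_n$, in which the average factorizes over sites. A site lying in exactly $k$ of the sets contributes
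\[
\exp\Big(\psi(kw)-w\sum_{i:\,x\in W_i}u_i\Big)\le1,
\]
because $\psi(kw)=\int_0^{kw}s(\theta)d\theta\le w(u_1+\dots+u_k)$, and $u_1,\dots,u_k$ are the smallest of the $u_i$. The factor is thus largest when the sets are nested. What remains is the $n$th power of the sum (\ref{count}) with $a=w\kappa$, which proves (\ref{replica}). In particular $\langle Y_\Lambda(u_1)^w\rangle\le2$.

The profile $\Phi_i(N)=K'P(N)-u_iN$ peaks at $M_i=(2(d-1)K'/u_i)^d$, with height $\Phi_i^\ddag=(K')^db(u_i)$. Both $M_i$ and $\Phi_i^\ddag$ decrease with $i$. Define
\begin{equation}\label{Bdef}
B_\Lambda=\max_i\big[\Phi_i^\ddag-\ln Y_\Lambda(u_i)\big].
\end{equation}
A maximum is at least an average, so (\ref{replica}) yields
\begin{equation}\label{moment}
\big\langle e^{-mB_\Lambda}\big\rangle\le2\exp\big(-(K')^dS_n\big),\qquad S_n=w\sum_{i=1}^nb(u_i).
\end{equation}
The Riemann sum $S_n$ tends to $S(m)$ as $n\to\infty$.

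Any path from $\emptyset$ to $Q$ passes through a set of $\lceil M_i\rceil$ sites. By (\ref{family}), that set has $H\ge\Phi_i^\ddag-u_i-\ln Y_Q(u_i)$. Hence $B\ge B_Q-u_n$, and Markov's inequality gives
\[
\Prob[B\le\beta K^d]\le\exp\big((m\beta-S_n+o(1))K^d\big).
\]
Taking $\beta=b(s(m))$ and then $n$ large proves the upper bound in (\ref{tail}). Also, $\ln Y_Q(u_1)$ is bounded in probability, and $u_1$ can be taken as close to $s$ as we wish. So $B\ge(b(s)-o(1))K^d$ with probability tending to one.

\section{Islands and the Persistence of the Glass}\label{isl}

Let $\alpha<\lambda$. Choose $m\in(0,1]$, then $n$, and then $\delta>0$, so that
\begin{equation}\label{choice}
S_n>(d+m)\alpha+m\delta .
\end{equation}
We may confine the dynamics to the box $V$ of radius $r=\lceil12dt\rceil$ about the origin. An influence from outside would have to arrive along a self-avoiding path of $r$ sites whose clocks ring in order. This has probability at most $(2dt)^r/r!\le2^{-r}$.

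Following Schonmann \cite{Sch}, we compare the system with an equilibrium ensemble from which large droplets are excluded. In a random field, the meaning of ``large'' must depend on position. Let $\Lambda(x,R)$ be the box of radius $R$ about $x$, with distances measured in the maximum norm, and take $R=\lceil2dM_1\rceil+1$. Call $x\in V$ \emph{soft} if $Y_{\Lambda(x,R)}(u_1)>e^{\delta K^d}$. This has probability at most $2e^{-w\delta K^d}$, and sites more than $2R$ apart are soft independently. The connected components of the soft sites will be called \emph{islands}.

Islands are small. Fix an integer $k>d\alpha/(w\delta)$ and put $\rho=3Rk$. An island of diameter greater than $\rho$ contains $k$ soft sites, mutually at least $3R$ apart and all within $\rho$ of one of them. The probability that this occurs anywhere in $V$ is at most
\[
|V|(2\rho+1)^{dk}\big(2e^{-w\delta K^d}\big)^k\longrightarrow0 .
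\]
We may therefore assume that no island has diameter greater than $\rho$.

Write $B_z=B_{\Lambda(z,\rho)}$. In each island $J$ choose a site $z(J)$, and let $i(J)$ be an index attaining the maximum (\ref{Bdef}) for $B_{z(J)}$. Call $A\subset V$ \emph{allowed} if each of its connected components $C$ has $|C|<M_1$, and has $|C|<M_{i(J)}$ for every island $J$ that it meets. Subsets of allowed sets are allowed.

Let $X$ follow the heat bath dynamics in $V$, except that moves out of the allowed family are suppressed. Start it from its stationary law, which is proportional to $e^{-H}$ on allowed sets. Until the first suppressed move, monotonicity keeps the true configuration inside $X$.

A suppressed move adds a site $x$ to an allowed set $A$ and creates a forbidden component $C\ni x$. Its rate is at most $e^{H(A)-H(A\cup x)}$. The rest of $A\cup x$ is allowed and does not touch $C$, so the free energies add. Summing over this remainder, the stationary rate of suppressed moves is at most
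\begin{equation}\label{flux}
\sum_{(C,x)}e^{-H(C)} .
\end{equation}
Here $C$ is connected and forbidden, while the at most $2d$ components $C_l$ of $C\setminus x$ are allowed. In particular, $C$ lies within distance $R$ of each of its sites.

Such a cluster may have formed by merging, but merging does not help. Suppose that all $|C_l|<M_j$ and that $|C|\ge M_i$, where $i\ge j$. The function $\Phi_j$ is concave, vanishes at zero, and increases on $[0,M_j]$. On that interval, therefore, $\Phi_j(N)\ge\Phi_j(M_i)\min(1,N/M_i)$. Using $|\partial C|\ge\sum_l|\partial C_l|-2d$ and $\sum_l|C_l|\ge M_i-1$, we obtain
\begin{equation}\label{merge}
K'|\partial C|-u_j|C|\ \ge\ \Phi_j(M_i)-O(K)\ \ge\ \Phi_i^\ddag-O(K).
\end{equation}

The clusters in (\ref{flux}) are of three kinds.

(a) $C$ consists of soft sites. It then lies in one island $J$, and (\ref{merge}) applies with $j=i=i(J)$. By (\ref{family}), these clusters have total weight at most $e^{-B_{z(J)}+O(K)}$.

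(b) $C$ contains a site $y$ that is not soft, and $|C|\ge M_1$. Apply (\ref{merge}) with $j=i=1$, and (\ref{family}) in $\Lambda(y,R)$. For each $y$ the weight is at most $e^{\delta K^d-\Phi_1^\ddag+O(K)}$, and $\Phi_1^\ddag\ge B_y$.

(c) $C$ contains a site $y$ that is not soft, and meets an island $J$ with $|C|\ge M_{i(J)}$. Now take $j=1$ and $i=i(J)$. For each $y$ the weight is at most $e^{\delta K^d-\Phi_{i(J)}^\ddag+O(K)}$, and $\Phi_{i(J)}^\ddag\ge B_{z(J)}$. Only sites $y$ within $R+\rho$ of $z(J)$ can occur.

Absorbing powers of $K$ into $e^{O(K)}$, the probability of a suppressed move before time $t$, given the fields, is at most
\begin{equation}
\min\Big(1,\ te^{\delta K^d+O(K)}\sum_{z\in V}e^{-B_z}\Big)
\le\big(te^{\delta K^d+O(K)}\big)^m\sum_{z\in V}e^{-mB_z}.
\end{equation}
It is here that $m\le1$ is needed. By (\ref{moment}) and (\ref{choice}), the average of the right side tends to zero.

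Finally, the stationary probability that $0\in X$ is at most $\sum e^{-H(C)}$, summed over connected sets $C\ni0$ with $|C|<M_1$. By (\ref{family}) this is at most $Y_{\Lambda(0,R)}(u_1)e^{-\Phi_1(1)}$. Since $\Phi_1(1)=2dK'-u_1$, it tends to zero in probability. This proves the first half of Result 1.

\section{Soft Spots or Instantons of the Disorder}\label{soft}

The nesting found in Section \ref{rep} suggests what the best region looks like. Its core has a uniformly raised driving force. Around the core is a halo in which the driving force just balances the Laplace pressure, falling inversely with the radius. This is a sharp-interface relative of the disorder instanton of M\"uller and Silva \cite{MS}.

Fix $m\ge0$. Number the sites $x_1,x_2,\dots$ of $Q$ in order of their largest coordinate, breaking ties lexicographically. Let $D_N$ be the set of the first $N$ sites. Each line parallel to an axis meets $D_N$ in an interval, so
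\[
|\partial D_N|\le2d\lceil N^{1/d}\rceil^{d-1}=P(N)+O(K^{d-2}).
\]
Define the nonincreasing driving force profile $g$, and the free energy profile $G$ that it produces, by
\begin{equation}
g(N)=\min\big\{s(m),\max\{s,KP'(N)\}\big\},\qquad G(N)=KP(N)-\int_0^Ng(N')\,dN' .
\end{equation}
Write $b_m=b(s(m))$ and $N_0=N^\ddag(s)$. The function $G$ rises from $0$ to $b_mK^d$, stays constant from $N^\ddag(s(m))$ to $N_0$, and then falls. Since $b_m\le b(s)$, we have $G(L^d)\le2dKL^{d-1}-sL^d<0$.

Assign the value $\mu_{x_j}=g(j)$ to the site $x_j$. Call the cell a \emph{soft spot} if
\begin{equation}\label{regular}
|\phi(W)-\mu(W)|\le\kappa|\partial W|+K^{d-1/8}\qquad\text{for all }W\subset Q .
\end{equation}
Call it \emph{ordinary} if the same inequality holds with $\mu_x\equiv s$. This is the case $m=0$.

To find how common soft spots are, tilt the law at $x_j$ by the value $\theta_j\in[0,m]$ for which $s(\theta_j)=g(j)$. Under the tilted law, $\langle e^{\pm a(\phi_x-\mu_x)}\rangle\le e^{ca^2}$ for $0\le a\le1$, with a constant $c$. Apply the exponential Markov inequality with $a=K^{-1/4}$, and sum over $W$ using (\ref{count}). The tilted probability that (\ref{regular}) fails is at most
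\[
4\exp\big(cK^{-1/2}L^d-K^{d-3/8}\big)\longrightarrow0 .
\]
In particular, under the original law a cell is ordinary with probability tending to one.

The relative entropy of the tilted law with respect to the original one is
\begin{align}
\mathcal D=\sum_j\big[\theta_js(\theta_j)-\psi(\theta_j)\big]
&=\int_0^md\theta\sum_j\big(g(j)-s(\theta)\big)_+\nonumber\\
&\le\int_0^md\theta\int_0^\infty\big(g(N)-s(\theta)\big)_+dN=K^dI(m).
\end{align}
The last step uses $\int_0^\infty(KP'(N)-u)_+dN=K^db(u)$, together with the identity $(g-u)_+=(KP'-u)_+-(KP'-s(m))_+$ for $s\le u\le s(m)$. By the entropy inequality, an event of tilted probability $p$ has original probability at least $\exp(-(\mathcal D+\ln2)/p)$. Therefore
\begin{equation}\label{cost}
\Prob[\text{soft spot}]\ge\exp\big(-(I(m)+o(1))K^d\big).
\end{equation}

From now on $E$ denotes a quantity of order $K^{d-1/8}$, uniform over the sets and steps considered. Its value may change from line to line. Since $g$ is nonincreasing, $\mu(W)\le\int_0^{|W|}g$ for every $W$, while $\mu(D_N)\ge\int_0^Ng-s(m)$. In a soft spot, then,
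\begin{equation}\label{two}
H(D_N)\le G(N)+E,\qquad H(W)\ge G(|W|)+\kappa|\partial W|-E .
\end{equation}
Combining the second inequality with (\ref{count}) gives, for any set $\mathcal N$ of sizes,
\begin{equation}\label{Z}
\sum_{W\subset Q,\ |W|\in\mathcal N}e^{-H(W)}\le\exp\big(-\min_{\mathcal N}G+E\big).
\end{equation}

The path $D_0,D_1,\dots$ shows that a soft spot has $B\le b_mK^d+E$. With $m=0$, this completes the proof that $B/K^d\to b(s)$. For $m>0$, use the construction with any $m'>m$, for which $b_{m'}<b_m$, and let $m'\downarrow m$ in (\ref{cost}). This gives the lower bound in (\ref{tail}) and completes Result 2.

\section{Ignition and Flames}\label{flame}

A low barrier is not enough. The droplet must also escape the traps within its own cell and then reach the observer. Both steps can be controlled by the electrical description of reversible dynamics \cite{LP}, in which a move between $A$ and $A'$ has resistance $e^{H(A)}+e^{H(A')}$.

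Consider the dynamics on a finite set of sites, with the others held fixed. Suppose a path of total resistance $\Omega$ leads from $A$ to $A'$. Let $\mathcal G(A,W)$ be the mean time spent in $W$, starting from $A$, before $A'$ is reached. Reversibility gives
\[
e^{-H(A)}\mathcal G(A,W)=e^{-H(W)}\mathcal G(W,A)\le e^{-H(W)}\mathcal G(A,A).
\]
The quantity $e^{H(A)}\mathcal G(A,A)$ is the effective resistance between $A$ and $A'$, which is at most $\Omega$. Hence
\begin{equation}\label{green}
\mathcal G(A,W)\le\Omega\,e^{-H(W)} .
\end{equation}

Now let $\alpha>\lambda$, and let $m$ attain the maximum in (\ref{lambda}). The derivative of $S(m)/(d+m)$ has the sign of $(d+m)b_m-S(m)$, which is positive at $m=0$. So either $0<m<1$ and $b_m=\lambda$, or $m=1$ and $b_m\ge\lambda$. In both cases
\begin{equation}\label{opt}
I(m)\le d\lambda,\qquad I(m)+b_m=(d+1)\lambda .
\end{equation}
Fix $0<\eta<b_m$ with $\alpha-2\eta>\lambda$, and put $t_0=e^{2\eta K^d}$. Let $N_1$ be the first integer beyond $N_0$ at which $G\le(b_m-\eta)K^d$. Then $N_1<L^d$ and $G(N_1)=(b_m-\eta)K^d-O(1)$.

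\medskip\noindent\emph{Climbing the barrier.} We estimate the ascent by reversing the descent. In a soft spot, confine the dynamics to $D_{N_1}$. The time needed to pass from inside $D_N$ to inside $D_{N-1}$ is bounded by that for a copy which starts at $D_N$ and has $D_{N-1}$ held occupied. By (\ref{two}), (\ref{Z}) and (\ref{green}), its mean is at most
\[
\exp\Big(G(N)-\min_{[N-1,N_1]}G+E\Big)\le e^{\eta K^d+E},
\]
since the minimum is attained at an endpoint. Summing over $N$, the system started at $D_{N_1}$ empties before $t_0$ with probability at least $1/2$.

By monotonicity, a system that has once been empty is empty at any given later time with at least the equilibrium probability. That probability is at least $e^{-E}$, by (\ref{Z}) and because $G\ge0$ on $[0,N_1]$. Reversibility now gives, for large $K$,
\begin{equation}
\Prob_\emptyset[A_{t_0}=D_{N_1}]=e^{-H(D_{N_1})}\,\Prob_{D_{N_1}}[A_{t_0}=\emptyset]\ge2e^{-b_mK^d}.
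\end{equation}

\medskip\noindent\emph{Filling the cell.} For $N_1\le N<L^d$, start from $D_N$, confine the dynamics to $D_{N+1}$, and wait until $D_{N+1}$ is full. Here $\Omega\le e^{G(N)+E}$. By (\ref{Z}) and (\ref{green}), the mean time spent at sizes of at least $\lceil N_0\rceil$ is at most $e^E$. The mean time spent at size exactly $\lceil N_0\rceil$ is at most $e^{-\eta K^d+E}$.

A visit to any configuration lasts at least $L^{-d}$ on average. The probability of falling back to size $\lceil N_0\rceil$ is therefore at most $L^de^{-\eta K^d+E}$. Otherwise the whole step takes place above that size. By Markov's inequality and a sum over the at most $L^d$ steps, the cell fills within a further time $t_0$ with probability tending to one.

By monotonicity, then, a soft spot evolving in confinement from any state fills within time $2t_0$ with probability at least $e^{-b_mK^d}$. Repeating the attempt, it fills before time $t/2$ with probability at least
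\begin{equation}\label{ignite}
\tfrac12\min\big(1,\lfloor t/4t_0\rfloor e^{-b_mK^d}\big).
\end{equation}

\medskip\noindent\emph{Advancing the front.} Tile the lattice with translates of $Q$, and call a cell \emph{passable} if it is ordinary or a soft spot. Lowering the fields of a soft spot by $\mu_x-s$ makes it ordinary and only slows the growth. We may thus treat all passable cells as ordinary.

Suppose one of two adjacent passable cells is full. Let $T_j$ be the box consisting of that cell and the first $j$ layers of its neighbor, and put $h_j=K|\partial T_j|-s|T_j|$. Cutting a set $W\subset T_j$ at the common face adds at most $2L^{d-1}$ boundary bonds, so $|\phi(W)-s|W||\le\kappa|\partial W|+E$. Each line parallel to an axis that meets $W$ contributes at least two boundary bonds, so $|\partial W|\ge|W|\,|\partial T_j|/|T_j|$. Since $K|\partial T_j|/|T_j|\le2dK/L\le s/2$, it follows that
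\begin{equation}\label{slab}
H(W)\ge h_j+\tfrac s2|T_j\setminus W|+\kappa|\partial W|-E .
\end{equation}
Filling the $j$th layer in lexicographic order never raises the boundary above $|\partial T_j|$. Along this path, therefore, $H\le h_j+E$. By (\ref{count}), (\ref{green}) and (\ref{slab}), the dynamics confined to $T_j$ passes from $T_{j-1}$ to $T_j$ in a mean time of at most $e^E$. Adding $L$ such times, the neighboring cell also fills in a mean time of at most $e^E$.

\medskip\noindent\emph{Reaching the observer.} Consider the cells whose coordinates, relative to the origin's cell, are at most $r=\lfloor t/t_0\rfloor$ in absolute value. Toss an independent fair coin for each. A cell \emph{ignites} when its confined dynamics first fills it, provided that it is a soft spot and its coin shows heads. The ignition times are independent. By (\ref{cost}) and (\ref{ignite}), the expected number of ignitions before $t/2$ is at least
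\[
\exp\Big(K^d\min\big\{d(\alpha-2\eta)-I(m),\ (d+1)(\alpha-2\eta)-I(m)-b_m\big\}-o(K^d)\Big).
\]
This diverges by (\ref{opt}), so an ignition occurs before $t/2$ with probability tending to one.

Condition on the place and time of the first ignition. The other cells remain independent. Because of the coins, each is conditioned on an event of probability at least $1/2$, so it is still passable with probability tending to one.

Now compare with bond percolation of fixed density $p$ close to $1$. Give each cell $2d$ half-bonds, open independently with probability $\sqrt p$, and call a bond open when both its halves are. For large $K$ the models can be coupled so that every cell with an open half-bond is passable. Two given cells are joined by open bonds with probability at least $\vartheta(p)^2$, where the percolation probability $\vartheta(p)$ tends to $1$ as $p\to1$ \cite{Grimmett}. Antal and Pisztora \cite{AP} proved that, for supercritical $p$, there is a constant $c(p)$ with the following property. The probability that $0$ and $z$ are joined, but by no open path of length at most $c(p)|z|$, decays exponentially in $|z|$.

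With probability at least $\vartheta(p)^2-o(1)$, therefore, a chain of $O(r)$ passable cells leads from the ignited cell to the origin's cell. Given the fields and coins, the first ignition is a stopping time. By the strong Markov property and monotonicity, the mean time to traverse the chain is $O(r)e^E=o(t)$. Letting $p\to1$ after $K\to\infty$, the origin's cell is passable and has been full at some time before $t$ with probability tending to one.

From then on its configuration dominates the equilibrium of the confined cell. By (\ref{count}), (\ref{slab}) with $j=0$, and $H(T_0)\le h_0+E$, the equilibrium probability that a fraction $\epsilon$ or more of the cell is empty is at most $\exp(-s\epsilon L^d/2+E)$. The mean occupied fraction at time $t$ thus tends to one. By translation invariance, that fraction equals $\Prob[0\in A_t]$. This completes Result 1.

\section{Freezing, Fragility and the Vogel-Fulcher Law}

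In three dimensions $b(u)=32/u^2$. For Gaussian driving forces $s(\theta)=s+\Delta\theta$, so that $S(m)=32m/[s(s+\Delta m)]$. The maximum in (\ref{lambda}) lies at $m=\min(1,\sqrt{3s/\Delta})$, and
\begin{equation}\label{gauss}
\lim_{K\to\infty}\frac{\ln\tau}{K^3}=
\begin{cases}
\dfrac{8}{s\,(s+\Delta)}, & \Delta\le3s,\\[3ex]
\dfrac{32}{s\,\big(\sqrt s+\sqrt{3\Delta}\big)^2}, & \Delta\ge3s .
\end{cases}
\end{equation}
As $\Delta\to0$ we recover the classical barrier divided by $d+1=4$, the factor familiar from nucleation and growth in pure magnets \cite{SS,CM}. On the first branch, the ignition of Section \ref{flame} is a lucky thermal event in one of exponentially many soft spots. On the second, it takes place in one of the softest spots within reach, whose own barrier equals $\ln\tau$ to leading order. The change at $\Delta=3s$ is a freezing transition of the random energy type anticipated by Sear \cite{Sear}, and $m$ plays the part of the replica symmetry breaking parameter.

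The behavior at small $s$ does not depend on the fields being Gaussian. Write $\phi_x=s+\xi_x$ and hold the law of $\xi_x$ fixed. Then $s(\theta)-s\sim\Delta\theta$ for small $\theta$, and $s(\theta)-s$ is at least a positive constant times $\theta$ on $[0,1]$. Substituting $\theta=sy$, dominated convergence gives, for $d\ge3$ and each $0<m\le1$,
\[
s^{d-2}S(m)\longrightarrow\frac{2^d(d-1)^{d-1}}{(d-2)\Delta}\qquad(s\to0).
\]
Since $S(m)/(d+m)\le\lambda\le S(1)/d$, taking $m$ small shows that
\begin{equation}
\lambda\sim\frac{2^d(d-1)^{d-1}}{d(d-2)\,\Delta\,s^{d-2}} .
\end{equation}
In three dimensions the mismatch coefficient is $\gamma=6Kk_BT$, so this reads
\begin{equation}\label{AG}
\ln\tau\simeq\frac{4}{81}\Big(\frac{\gamma}{k_BT}\Big)^3\frac{k_B^2}{\Delta C_p\,S_c}.
\end{equation}
This has the Adam-Gibbs form. With $S_c\simeq\Delta C_p(T-T_K)/T_K$ near the Kauzmann temperature, it becomes the Vogel-Fulcher law $\ln\tau\simeq DT_K/(T-T_K)$, with
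\[
D=\frac4{81}\Big(\frac{\gamma}{k_BT_K}\Big)^3\Big(\frac{k_B}{\Delta C_p}\Big)^2 .
\]
By Result 2, the typical barrier meanwhile remains proportional to $S_c^{-2}$. The Vogel-Fulcher law of the magnet therefore does not require the $N^{1/2}$ mismatch energy.

Result 2 also goes beyond the Gaussian barrier distributions of Xia and Wolynes \cite{XW} and of Dzero, Schmalian and Wolynes \cite{DSW}. For Gaussian fields in three dimensions, with typical barrier $F_0=32K^3/s^2$, it gives
\begin{equation}
\ln\Prob[B\le yF_0]\sim-\frac{32K^3}{s\Delta}\,\big(1-\sqrt y\big)^2,\qquad0<y<1 .
\end{equation}
It is the square root of the barrier that has a Gaussian lower tail. Near $y=1$ this agrees with the first order variance $N^\ddag\Delta$. Extrapolating that approximation to $y=0$, however, underestimates the logarithmic cost of a vanishing barrier by a factor of four.

The tilt has a thermal interpretation. Suppose $k_BT\phi_x$ is the local energy of the initial structure, drawn from equilibrium at $T$ and measured from the free energy of the local library of states. Tilting by $\theta<1$ then gives equilibrium at the fictive temperature $T_f=T/(1-\theta)$, and $k_BTs(\theta)$ is exactly the driving force in the aging theory of Lubchenko and Wolynes \cite{LW}. A soft spot is thus a place where the structure happens to be hot, with a fictive temperature that falls outward from its core. Fronts spreading from widely separated centers are also what the flame picture of rejuvenation predicts \cite{W09}, and what simulations of stable glasses find \cite{JB,HSEB}.

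Two limitations remain. First, (\ref{AG}) takes the thin wall limit before $S_c$ becomes small. We have not proved it for $S_c\to0$ at fixed $K$, where pinning of the front may compete with ignition. Second, the fields of the magnet are permanent, whereas a rearranged liquid generates new randomness that can brake a growing droplet \cite{W22}. Result 2 does not involve the motion of fronts, but carrying Result 1 over to a molecular liquid would require an estimate of that braking.

\end{document}
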